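# A Cascade of Transitions between Phases with Equal Wave Numbers in the Double Ising Spin Model. Consequences for Betaine Calcium Chloride Dihydrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean field calculations for the Double Ising Spin model predict one first order 'internal' transition in the phase with wave number 1/8. This part of the phase diagram is determined rigorously for the three-dimensional model with strong, equal in-layer couplings. The two known modifications are separated by intermediate phases of the same wave number, the first of which is polar. The number of first order transitions follows from an explicit recurrence. It is two at high temperatures and grows stepwise on cooling. For $k_BT/M\le 2/\ln(1+\sqrt2)$ it exceeds any prescribed number once the in-layer coupling is strong enough. Structural signatures are given for the fourfold phase of betaine calcium chloride dihydrate (BCCD).

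## 1. Introduction

The fourfold phase of BCCD contains a line of dielectric anomalies across which the modulation wave number does not change [1]. Neubert, Pleimling and Siems [2] attributed this $T_S$-anomaly to a transition of the Double Ising Spin (DIS) model [3, 4],

$$
\begin{aligned}
H=\sum_{ij\ell}\Big[&K\tau_{ij\ell}\tau_{ij(\ell+1)}+L\sigma_{ij\ell}\sigma_{ij(\ell+1)}+\frac M2\big(\sigma_{ij\ell}\tau_{ij(\ell+1)}-\tau_{ij\ell}\sigma_{ij(\ell+1)}\big)\\
&+J\tau_{ij\ell}\big(\tau_{(i+1)j\ell}+\tau_{i(j+1)\ell}\big)+J'\sigma_{ij\ell}\big(\sigma_{(i+1)j\ell}+\sigma_{i(j+1)\ell}\big)\Big].
\end{aligned}\tag{1}
$$

The pseudo spins take the values $\pm1$, and $\ell$ labels the layers. We consider $K<0$, $L>0$, $M>0$ and, as in the examples of [2], $J=J'<0$. The reduced parameters are $\theta=k_BT/M$, $\lambda=L/M$ and $j=J/M$.

At $T=0$ infinitely many structures are degenerate on the line $|K|+L=M$. This line bounds phase III, in which $\tau$ is constant and $\sigma$ alternates from layer to layer. A low temperature series at fixed $\lambda$ selects the wave numbers $q=0,\frac18,\frac16,\frac14$ near it [4]. At higher temperatures, reference [2] found discontinuous transitions inside the phases $q=\frac18$ and $q=\frac16$. The evidence came from two mean field schemes and from simulations, with the period fixed in advance. To our knowledge no proof has been given, and competing structures of longer period have not been examined.

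In the present paper the case $q=\frac18$ is solved at strong in-layer coupling, with no approximation and no assumption on the period. Internal transitions do exist, but the single transition of [2] is replaced by a cascade whose phases and boundaries are found explicitly.

The methods have several sources. The series is of the Fisher–Selke type [5], with chains of flipped spins summed by matrices as in [6, 7]. The reconnection argument follows Bassler, Sasaki and Griffiths [8]. Rigorous treatments of infinitely many ground states go back to Dinaburg and Sinai [9] and to Bricmont and Slawny [10]. Holický and Zahradník [11] reduced layered Gibbs states to ground states of a one-dimensional model. We prove the finite-order version of that reduction needed here, using a large deviation idea of Biskup and Kotecký [12].

Section 2 states the result and analyses the series. Section 3 proves that the series gives the true Gibbs states. Section 4 concerns BCCD, and section 5 summarizes the results and their limits.

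## 2. Series investigation of the internal transitions

We write $\tilde K=\beta K$, $\tilde L=\beta L$, $\tilde M=\beta M$ and

$$
y=e^{-2/\theta},\qquad z=1+y,\qquad w=e^{8\beta J}=y^{4|j|},\qquad \omega=w^2(1-y)^3 .
$$

The couplings are restricted to the box $|\tilde K+\tilde M|\le2w$, $|\tilde L|\le w$. We fix an integer $n\ge1$ and a temperature interval on which $y$ stays away from 1, and put $p=8n$, $\rho=4p$.

The letter $C$, and the constants in $O(\cdot)$, denote bounds of the form $c\,y^{-c}$, where $c$ depends only on $n$ and the interval. Thus $Cw^{1/2}\to0$ as $|j|\to\infty$, uniformly in the temperature. We always take $|j|$ large.

*The series.* A **plane** is the set of $\tau$-sites, or of $\sigma$-sites, of one layer. A **stacking** assigns one sign to each plane. Flipping a finite set $\mathcal P$ of sites multiplies the Boltzmann weight of a stacking by

$$
w^{|\partial\mathcal P|/4}\prod_{\alpha\in\mathcal P}u_\alpha\prod_{\{\alpha,\alpha'\}\subset\mathcal P}(1+\gamma_{\alpha\alpha'}).\tag{2}
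$$

Here $\partial\mathcal P$ is the set of in-plane bonds leaving $\mathcal P$, and the last product is over interlayer bonds. If $e_{\alpha\alpha'}$ is the reduced energy of such a bond in the stacking, then $u_\alpha=\exp(2\sum_{\alpha'}e_{\alpha\alpha'})$ and $\gamma_{\alpha\alpha'}=\exp(-4e_{\alpha\alpha'})-1$. Up to $O(w)$,

$$
\frac{\gamma}{1-y}=\begin{cases}z/y^2\ \text{ or }\ -z&\text{for equal or opposite $\tau$-spins},\\ 1/y\ \text{ or }\ -1&\text{for a satisfied or unsatisfied $\sigma\tau$-bond},\\ 0&\text{for a $\sigma\sigma$-bond}.\end{cases}\tag{3}
$$

A **polymer** is a set $\mathcal P$ connected by the bonds of (1). Its **order** is $|\partial\mathcal P|/4$, a multiple of $\frac12$. A planar set has at least two boundary bonds in each row and each column that it meets. The order is therefore at least $|\mathcal P|^{1/2}$, and at least the number of planes met.

Polymers are incompatible if they overlap or are joined by a bond. The Mayer expansion of the polymer gas is a sum over **clusters** of polymers. The order of a cluster is the sum of the orders of its polymers. It is at least the number of layers spanned.

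For a periodic stacking $X$, let $f(X)$ be its reduced interlayer energy minus the weights of all clusters of order less than $p$, both per column and layer. This is a finite sum. We call $X$ **admissible** if its period is at most $4^\rho$ and

$$
f(X)\le f(X')+O(w^p)\quad\text{for every periodic }X'.\tag{4}
$$

Section 3 supplies the constant in (4). Its value does not matter here.

*The phases.* A **band** is a maximal run of layers with equal $\tau$, and bands meet at **walls**. We describe bands with $\tau=+$. The others follow by reversing all spins. Two bands of four layers are important:

$$
A:\ \sigma=(-,+,-,+),\qquad\qquad B:\ \sigma=(-,-,+,+).
$$

Every sequence of such bands has the $\tau$-signs $++++----\cdots$, and so has wave number $\frac18$. We use the following notation:

- $[r]$ is the periodic repetition of $AB^r$;
- $[\infty]$ is the sequence of $B$ bands only;
- $[\ge n]$ is the class of sequences with at least $n$ bands $B$ between any two bands $A$.

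The low and high temperature modifications of [2] are $[0]$ and $[\infty]$.

Let $f_r$, $f_\infty$ and $f_{\rm III}$ be the values of $f$ for $[r]$, $[\infty]$ and phase III. Let $\Gamma$ be the change in the truncated free energy per column when one band of $[\infty]$ is turned into $A$. Define

$$
f_*=\min\{f_0,f_1,f_\infty\},\qquad g=\frac{f_{\rm III}-f_*}{\omega},\qquad g_0=\tfrac12\min\{1-y,\;y^2(3+y)\}.
$$

We study the region

$$
\mathcal R:\qquad |\Gamma|\le5\omega,\qquad \tfrac14g_0\le g\le\tfrac34g_0 .
$$

It is shown below that at each temperature $\mathcal R$ is a curved rectangle with coordinates $(g,\Gamma)$, located at

$$
\tilde L=\tfrac12w(1-y)^2z+O(w^{3/2}),\qquad \tilde K=-\tilde M+\tfrac12w(1-y)^2(3+y)+O(w^{3/2}).\tag{5}
$$

The cascade is governed by

$$
P_{-1}=P_0=1,\qquad P_{r+1}=(1-2y^3-y^4)P_r-y^2P_{r-1},\qquad W_r=w^{4r+2}(1-y)^{4r+3}zP_r .\tag{6}
$$

We shall see that there are numbers $1=y_0>y_1>y_2>\cdots\downarrow\sqrt2-1$ such that, for $y_n<y<y_{n-1}$, the terms $P_0,\dots,P_{n-1}$ are positive and $P_n$ is negative. In particular $y_1=(\sqrt5-1)/2$, which corresponds to $\theta\approx4.156$. There are two cases.

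**(i)** The temperature interval is compact, with $y_n<y<y_{n-1}$ on it. Put $\nu=n+1$, and let $\Pi_0,\dots,\Pi_\nu$ be $[0],[1],\dots,[n],[\infty]$.

**(ii)** The interval is $0<\theta\le2/\ln(1+\sqrt2)$, that is $y\le\sqrt2-1$, and $n$ is arbitrary. Put $\nu=n$, and let $\Pi_0,\dots,\Pi_\nu$ be $[0],[1],\dots,[n-1],[\ge n]$.

Set $\Gamma_r=-(r+2)W_r$ for $r<n$, and $\Gamma_n=-W_n$ in case (i). These thresholds increase with $r$ and lie between $-4\omega$ and $4\omega$.

**Theorem.** *In either case there is a number $j_0$, depending only on $n$ and the temperature interval, such that the following holds in $\mathcal R$ for $|j|\ge j_0$.*

*(a) In every translation invariant Gibbs state of (1), the signs of the mean spins of the planes almost surely form a stacking of one of the types $\Pi_0,\dots,\Pi_\nu$. Each spin agrees with this stacking with probability $1-O(w)$.*

*(b) The type $\Pi_r$ can occur only if*

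$$
\Gamma_{r-1}-O(w^{4r-3/2})\le\Gamma\le\Gamma_r+O(w^{4r+5/2}),\tag{7}
$$

*with the lower bound omitted for $r=0$ and the upper bound for $r=\nu$.*

*(c) Every continuous path in $\mathcal R$ from $\Gamma=-5\omega$ to $\Gamma=5\omega$ contains, for each $r<\nu$, a point where $\Pi_r$ and $\Pi_{r+1}$ coexist. There the free energy is not differentiable in $L$. For fixed $r$, $\theta$ and $K$ there is at most one such point.*

Periodic Gibbs states are included, by averaging over translations. The intervals (7) overlap only for consecutive $r$, and only within the error terms. Thus every listed phase is realized. There are exactly $n+1$ first order boundaries between the listed phases in case (i), and at least $n$ in case (ii).

The rest of this section determines the admissible stackings. Their periods $N$ are bounded, so an excess free energy of $w^a/C$ per period excludes a stacking whenever $a<p$.

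*Orders $w^0$ and $w^1$.* At $\tilde K=-\tilde M$, $\tilde L=0$ the energy of a period is

$$
-\tilde M\sum_\ell\tau_\ell\tau_{\ell+1}+\frac{\tilde M}2\sum_\ell\sigma_\ell(\tau_{\ell+1}-\tau_{\ell-1})\ \ge\ -\tilde MN+2\tilde MN_1 ,
$$

where $N_1$ counts the bands of one layer. Equality requires $\sigma=-$ in the first layer and $\sigma=+$ in the last layer of each longer positive band. Each violation costs $2\tilde M$. All other terms of $f$ are $O(w)$. Hence every finite band of an admissible stacking has $m\ge2$ layers and these end values.

Call two equal neighbouring $\sigma$-spins inside a band a **fault**. Put $a=1$ if the first two layers form a fault, and $a=0$ otherwise. Define $b$ in the same way for the last two layers, and let $I$ count the remaining, inner, faults.

Up to $O(w)$, the weights $u$ are as follows. For $\sigma$ they are $y$ in the two end layers and 1 elsewhere. For $\tau$ they are $y+(1-y)a$ and $y+(1-y)b$ in the end layers. Elsewhere they are

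$$
y^{2+d_\ell}=y^2+\tfrac12y(1-y)^2|d_\ell|-\tfrac12y(1-y^2)d_\ell,\qquad d_\ell=\tfrac12(\sigma_{\ell+1}-\sigma_{\ell-1}).
$$

Summing over $2\le\ell\le m-1$ gives $\sum d_\ell=a+b$ and $\sum|d_\ell|\le a+b+2I$, with equality if $I=0$.

Each fault has energy $2\tilde L$, and each wall has energy $2(\tilde L-\tilde K-\tilde M)$ relative to phase III. Up to $O(w^{3/2})$ per layer, a band therefore contributes to $N(f-f_{\rm III})$ at least

$$
\delta+\Delta(a+b)+\big[\Delta+w(1-y)^2\big]I,\tag{8}
$$

with equality if $I=0$, where

$$
\delta=2(\tilde L-\tilde K-\tilde M)+2w(1-y)^2,\qquad \Delta=2\tilde L-w(1-y)^2z .
$$

For a stacking without walls all faults are inner faults, and only the last term of (8) is present.

It follows that $\Gamma=-2\Delta+O(w^{3/2})$ and $\omega g=-\delta/4+O(|\Delta|+w^{3/2})$. The cluster terms have derivatives $O(w)$, so

$$
\partial_{\tilde L}\Gamma=-4+O(w),\qquad \partial_{\tilde K}\Gamma=O(w),\qquad \partial_{\tilde K}(f_{\rm III}-f_r)=\tfrac12+O(w).
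$$

The level curves of $\Gamma$ are thus almost parallel to the $\tilde K$-axis, and $g$ increases strictly along them. This proves the description of $\mathcal R$ and equation (5).

In $\mathcal R$ both $\delta$ and $\Delta$ are $O(w^{3/2})$. By (8), admissible stackings have no inner faults. In every band, $\sigma$ then alternates from $-$ in layer $1+a$ to $+$ in layer $m-b$. In particular $m-a-b$ is even and at least 2.

*Order $w^2$.* The clusters within one plane depend only on the weight $u$ of that plane. These weights differ from those of phase III only in the first $1+a$ and the last $1+b$ layers of a band. There they depend only on $a$, respectively $b$. So the energy and all one-plane clusters give exactly additive contributions from the two ends.

The only other terms below order $w^{5/2}$ are $-w^2u_\alpha u_{\alpha'}\gamma_{\alpha\alpha'}$, one for each interlayer bond. They are bilinear in the vectors $(u_\tau,u_\sigma)$ of adjacent layers. They fail to be additive only when two ends touch, either across a wall or inside a band with $m=2+a+b$. By (3), the matrices of the factors $\gamma/(1-y)$ in these two situations are

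$$
\mathsf\Lambda=\begin{pmatrix}-z&1/y\\1/y&0\end{pmatrix},\qquad \mathsf F_B=\begin{pmatrix}z/y^2&1/y\\1/y&0\end{pmatrix},
$$

with indices in the order $(\tau,\sigma)$.

Across a wall the vectors are $(y+(1-y)b,\,y)$ and $(y+(1-y)a',\,y)$, where $a'$ belongs to the next band. The non-additive term is $\omega z\,ba'$. Two faults at the same wall thus repel each other, and this causes the transition to split.

Inside a band, the vector of layer $1+a$ differs from the bulk value $(y^2,1)$ by $(1-y)\mathbf d_a$, where $\mathbf d_0=(y,-1)$ and $\mathbf d_1=(-y^2,0)$. The non-additive term is $\omega U$ with $U=-\mathbf d_a^{\mathsf T}\mathsf F_B\mathbf d_b$. This gives

$$
U=1-y\quad(m=2),\qquad U=y^2\quad(m=3),\qquad U=-y^2z\quad(\text{band }B),
$$

and $U=0$ for all other bands.

The two ends are equivalent under the symmetry $\ell\to-\ell$, $\sigma\to-\sigma$. Assign each end contribution to the adjacent wall. The phases $[0]$, $[1]$ and $[\infty]$ contain only walls with $b+a'=0$, $1$ and $2$ respectively, so their free energies fix the three wall terms. The result is

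$$
N(f-f_*)=4\sum_{\rm walls}(f_{\rm wall}-f_*)+\omega\sum_{\rm bands}\Big[U+\tfrac12(a+b)y^2z+g(m-4)\Big]+O(w^{5/2}),\tag{9}
$$

where $f_{\rm wall}=f_0,f_1,f_\infty$ for $b+a'=0,1,2$.

The first sum is non-negative. The bracket vanishes for $A$ and $B$, which are the only remaining bands with $m=4$. It equals $1-y-2g$ for $m=2$ and $\frac12y^2(3+y)-g$ for $m=3$, and it is at least $g$ for $m\ge5$. In $\mathcal R$ each of these is at least $g_0/4$. Phase III itself has the excess $\omega g$. Hence **admissible stackings consist of bands $A$ and $B$ only**.

*Higher orders.* For a band $X\in\{A,B\}$, multiply the weights $u$ and the factors $\gamma/(1-y)$ along its four layers, choosing $\tau$ or $\sigma$ in each layer. Summing over the choices in layers 2 and 3 gives a matrix

$$
\mathsf N_X=\mathsf G_X\mathsf F_X\mathsf G_X^{\mathsf T}.
$$

Here $\mathsf G_X$ contains layers 1 and 2 and the bond between them, and $\mathsf F_X$ is the central bond. From (3) and the weights listed above,

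$$
\mathsf G_A=\begin{pmatrix}yz&1\\y^2&0\end{pmatrix},\qquad \mathsf F_A=\begin{pmatrix}z/y^2&-1\\-1&0\end{pmatrix},\qquad \mathsf G_B=\begin{pmatrix}yz&-1\\y^3&0\end{pmatrix},
$$

with $\mathsf F_B$ as before. For a word $v=v_1\cdots v_r$ of bands, possibly empty, put

$$
S(v)=\mathbf e^{\mathsf T}\mathsf\Lambda\,\mathsf N_{v_1}\mathsf\Lambda\cdots\mathsf N_{v_r}\mathsf\Lambda\,\mathbf e,\qquad\mathbf e=(1,0)^{\mathsf T}.
$$

**Lemma 1.** *Let $Y_A,Y_B$ be left half-sequences ending in $A,B$, and let $Y'_A,Y'_B$ be right half-sequences beginning with $A,B$. Let $E$ denote the terms of $f$ summed over all layers. If $4r+2<p$, then*

$$
E(Y_AvY'_A)+E(Y_BvY'_B)-E(Y_AvY'_B)-E(Y_BvY'_A)=-w^{4r+2}(1-y)^{4r+3}\big[S(v)+O(w^{1/2})\big].\tag{10}
$$

*Proof.* Only terms depending on both half-sequences survive. The bands $A$ and $B$ agree in their end layers. A surviving cluster must therefore span the $4r$ layers of $v$ and one more layer on each side.

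At the lowest order, $4r+2$, such a cluster is a chain with one site in each layer, all in one column. A division of the chain into $i$ polymers has Mayer coefficient $(-1)^{i-1}$. Summing over the divisions replaces each factor $1+\gamma$ in (2) by $\gamma$.

The half-sequences enter only through the weights of the two end sites. Replacing $A$ by $B$ changes such a weight by $1-y$ for a $\tau$-site and by $O(w)$ for a $\sigma$-site. Each of the $4r+1$ bonds supplies one more factor $1-y$. The sum over chains is then $S(v)$. The remaining clusters have order at least $4r+\frac52$. ∎

Lemma 1 gives two exclusion rules for admissible sequences:

- **(R1)** If $S(v)\le-1/C$, the words $AvA$ and $BvB$ do not both occur.
- **(R2)** If $S(v)\ge1/C$, the words $AvB$ and $BvA$ do not both occur.

To see this, suppose both words occur. Take two rings, each made of a bounded number of periods and longer than the range of $f$. Cut one ring at each word and exchange the continuations to the right of $v$. By (10), the resulting ring has a free energy lower by at least $w^{4r+2}/C$. This contradicts (4).

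Two families of words suffice. Direct multiplication gives

$$
\mathsf N_B=\begin{pmatrix}z(y^2+2y-1)&y^3(2+y)\\y^3(2+y)&y^4z\end{pmatrix},\qquad \operatorname{tr}\mathsf\Lambda\mathsf N_B=1-2y^3-y^4,\qquad\det\mathsf\Lambda\mathsf N_B=y^2 .
$$

By the Cayley–Hamilton theorem, the vectors $\mathbf x_r=(\mathsf\Lambda\mathsf N_B)^r\mathsf\Lambda\mathbf e$ obey the recurrence (6). The first two are

$$
\mathbf x_0=(-z,\;1/y),\qquad \mathbf x_1=\big(-z(1-y^2z^2),\;(1-2y^2-3y^3-y^4)/y\big).
$$

Since $P_1=1-y^2z^2$, it follows that

$$
\mathbf x_r=\Big(-zP_r,\ \frac{(2+y)P_r-P_{r-1}}{yz}\Big),\qquad S(B^r)=-zP_r .\tag{11}
$$

For any $\mathbf x=(x,x')$ one has $\mathbf x^{\mathsf T}\mathsf N_A\mathbf x=(zx+yx')\big((1+y^2)x+yzx'\big)$. Inserting $\mathbf x_r$ gives

$$
S(B^rAB^r)=\frac1z\Big[P_{r-1}-(1-2y-3y^2-y^3)P_r\Big]\Big[P_{r-1}-(1-y^2-y^3)P_r\Big].\tag{12}
$$

As long as $P_0,\dots,P_r$ are positive, (6) gives $P_r\le P_{r-1}$. Hence

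$$
S(B^rAB^r)\ge y^3z(2+y)P_r^2>0.\tag{13}
$$

The signs of the $P_r$ follow from the identity

$$
(1-2y^3-y^4)-2y=(1+y^2)(1-2y-y^2).
$$

For $y\le\sqrt2-1$ the right-hand side is non-negative. Induction in (6) then gives $P_{r+1}\ge yP_r$, so $P_r\ge y^r$.

For $y>\sqrt2-1$, write $1-2y^3-y^4=2y\cos\vartheta$ and $\vartheta'=\arg(e^{i\vartheta}-y)$, with both angles in $(0,\pi)$. Then

$$
P_r=y^r\,\frac{\sin(r\vartheta+\vartheta')}{\sin\vartheta'} .
$$

Both angles increase with $y$, and $(\pi-\vartheta')/\vartheta$ decreases strictly from $\infty$ to 0. We define $y_n$ as the point where this ratio equals $n$. This gives the sign pattern stated after (6). In both cases (i) and (ii), $|P_r|\ge1/C$ for $r\le n$.

Now let an admissible sequence contain $A$, and let $r$ be the length of its shortest run of $B$ between consecutive bands $A$.

Suppose $r<n$. By (11) and (R1), the word $B^{r+2}$ does not occur, so all runs have length $r$ or $r+1$. If both lengths occurred, periodicity would make them adjacent in both orders. The sequence would then contain $AvB$ and $BvA$ with $v=B^rAB^r$. This is excluded by (13) and (R2), since $4(2r+1)+2<p$. So the sequence is $[r]$.

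Suppose $r\ge n$ in case (i). Then $S(B^n)\ge1/C$. A run longer than $n$ would produce both $AB^nB$ and $BB^nA$, contrary to (R2). So the sequence is $[n]$.

Thus **every admissible stacking is of one of the types $\Pi_0,\dots,\Pi_\nu$**.

To locate the phases, build a sequence from $[\infty]$ by turning bands into $A$ from left to right. By (10) and (11), a step that follows a run of $r\le n$ bands $B$ costs $\Gamma+W_r+O(w^{4r+5/2})$. After any run of length at least $n$ it costs $\Gamma+O(w^{4n+2})$. Therefore

$$
4(f_r-f_\infty)=\frac{\Gamma+W_r+O(w^{4r+5/2})}{r+1}\qquad(r\le n).\tag{14}
$$

Apply (4) to the pairs $[r]$, $[r+1]$ with $r<n$, and in case (i) also to $[n]$, $[\infty]$. This gives (7) for each of these phases when it is admissible.

A member of $[\ge n]$ has $4(f-f_\infty)=d\,[\Gamma+O(w^{4n+2})]$, where $d\le1/(n+1)$ is its fraction of bands $A$. Comparison with $[n-1]$ gives the remaining bound in case (ii).

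## 3. Verification by reflection positivity and transfer matrix methods

The full series need not converge, since a large droplet may gain volume energy in a stacking that is not optimal. The following statement shows that the truncated series nevertheless decides the phase diagram.

**Proposition.** *In a translation invariant Gibbs state $\mu$, the planes almost surely define a stacking, from which each spin deviates with probability $O(w)$. Every word of $\rho+1$ layers that has positive probability in this stacking is part of an admissible stacking.*

We use the following standard results.

- *Gibbs states* [13, chapters 14–16]. Conditioning $\mu$ on an event invariant under in-plane translations gives a Gibbs state. Translation invariant Gibbs states exist, and they are tangent to the concave free energy.
- *Chessboard estimate* [14]. On a $D\times D\times N$ torus with $D$ even, (1) is reflection positive through sites in both in-plane directions. If the event $\mathcal A_t$ depends on the four columns over the unit square $t$, then $\mathbb P(\bigcap_t\mathcal A_t)\le\prod_t\mathbb P(\mathcal A_t^*)^{1/D^2}$. Here $\mathcal A_t^*$ requires the reflected copy of $\mathcal A_t$ over every square.
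- *Cluster expansion* [15]. Suppose the polymer weights satisfy $\sum_{\mathcal P'}|\mathrm{wt}(\mathcal P')|e^{|\mathcal P'|}\le|\mathcal P|$ for every $\mathcal P$, with the sum over polymers incompatible with $\mathcal P$. Then the Mayer series converges, and $|\ln Z|$ is at most the number of sites.

Let $\mathsf T(\xi,\xi')$ be the exact transfer matrix between $D\times D$ periodic layers, with the in-plane energy of $\xi'$ included and counted from its minimum. Let $\psi>0$ be its right Perron vector, with eigenvalue $e^{-D^2f_D}$. Then

$$
Q(\xi,\xi')=e^{D^2f_D}\,\mathsf T(\xi,\xi')\,\psi(\xi')/\psi(\xi)
$$

defines a Markov chain of layers. Changing one spin changes $\ln\mathsf T$ by $O(\ln(1/w))$. By the eigenvalue equation the same holds for $\ln\psi$.

**Lemma 2.** *Let $\mathcal E_D$ be events in a $D\times D\times m$ box, with $m$ fixed and $\mu(\mathcal E_D)\ge2\pi_0>0$ along a sequence $D\to\infty$. Consider $N$ consecutive translates of the box, either on the torus of $mN$ layers or under the chain $Q$. Then there is no $c>0$ such that, for all $N$ and all $D$ in the sequence, any $i$ of the translated events have joint probability at most $e^{-ciD^2}$.*

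*Proof.* With $\mu$-probability at least $\pi_0$, at least $\pi_0N$ of the $N$ events occur. On the union of the boxes, the Gibbs distribution with any boundary condition differs from the torus measure, and from the chain, only by boundary terms. The assumed bound would therefore give

$$
\pi_0\le2^N\exp\big[c'(D^2+DmN)-c\pi_0ND^2\big],
$$

with $c'$ independent of $D$ and $N$. This fails for $N>c'/(c\pi_0)$ and large $D$. ∎

*Order within the planes.* Call an in-plane bond **broken** if its spins differ. On the torus, let $\mathcal B$ be a set of in-plane bonds, $i_t$ of which lie over the edges of the square $t$. Then $\sum_ti_t=2|\mathcal B|$.

Let $\mathcal A_t$ be the event that these $i_t$ bonds are broken. The event $\mathcal A_t^*$ forces $i_tD^2/2$ broken bonds in at most $i_t$ planes. Setting those planes to $+$ gains a factor $w^{-i_tD^2/8}$ in weight. It costs at most $C^{i_tD^2}$ in interlayer energy and multiplicity. The chessboard estimate gives

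$$
\mathbb P(\text{all bonds of }\mathcal B\text{ are broken})\le\epsilon^{|\mathcal B|},\qquad\epsilon=Cw^{1/4}.\tag{15}
$$

Let $\mu'$ be $\mu$ conditioned on the $\sigma$-algebra of events invariant under in-plane translations. For every finite $\mathcal B$, almost surely,

$$
\mu'(\text{all bonds of }\mathcal B\text{ are broken})\le3\epsilon^{|\mathcal B|}.\tag{16}
$$

Indeed, place $\mathcal B$ in a $D_0\times D_0\times m$ box, and take $D$ divisible by $2D_0$. Let $\mathcal E_D$ be the event that at least $h=\lceil3\epsilon^{|\mathcal B|}(D/D_0)^2\rceil$ of the translates of $\mathcal B$ by $D_0\mathbb Z^2$ in the $D\times D$ square are entirely broken. By (15), any $i$ vertical translates of $\mathcal E_D$ have joint torus probability at most

$$
\left[\binom{(D/D_0)^2}{h}\epsilon^{|\mathcal B|h}\right]^i\le(e/3)^{hi}.
$$

Lemma 2 gives $\mu(\mathcal E_D)\to0$. The ergodic theorem then gives (16).

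The Peierls argument now applies to $\mu'$. By (16), the dual edges of the broken bonds form finite components, each a union of circuits. A given site is surrounded by such a circuit with probability $O(w)$. By ergodicity, unsurrounded sites exist in every plane. They all carry the same spin, because a path between two of them crosses each circuit an even number of times. These spins define the stacking.

Every site flipped relative to the stacking is surrounded by a circuit. If a fixed set $\mathcal P$ is entirely flipped, choose one such circuit for each of its sites. Counting rows and columns shows that their union has at least $4|\mathcal P|^{1/2}$ edges. The union has at most $|\mathcal P|$ components, each surrounding a site of $\mathcal P$, so the number of possible unions grows at most exponentially with their size. For sets of bounded size, (16) therefore yields

$$
\mu'(\mathcal P\text{ is flipped})=O\big(w^{|\mathcal P|^{1/2}}\big).\tag{17}
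$$

Put $R=(p+1)^2$. By (17), a site lies in a flipped component of more than $R$ sites with probability $O(w^{p+1})$.

*A lower bound for words that occur.* For a word $\eta$ of $m$ layers, let $\mathcal G_\eta$ be the event that, within layers $1,\dots,m$, every component flipped relative to $\eta$ has at most $R$ sites. Suppose that $\eta$ has $\rho+1$ layers and positive probability in the stacking. We claim that for all large $D$ there is an initial layer $\xi_0$ with

$$
Q(\mathcal G_\eta\mid\xi_0)\ge\exp(-Cw^pD^2).\tag{18}
$$

Let $\mathcal E_D$ be the event that the configuration can be brought into $\mathcal G_\eta$ by changing at most $Cw^{p+1}D^2$ spins. When the stacking shows $\eta$, it suffices to restore the large components and the border of the square. By (17) and the ergodic theorem, $\liminf_D\mu(\mathcal E_D)>0$.

Lemma 2 and the Markov property now show that $\max_{\xi_0}Q(\mathcal E_D\mid\xi_0)\ge\exp(-w^pD^2)$ for all large $D$. The change of weight caused by the correction, and the number of configurations with the same corrected image, are both at most $\exp[Cw^{p+1}\ln(1/w)D^2]$. This proves (18).

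*Comparison with the series.* Let $\eta$ now be any word of $m=\rho$ or $m=\rho+1$ layers. Fix arbitrary configurations $\xi_0$ and $\xi_{m+1}$ in the two adjoining layers. The partition function restricted to $\mathcal G_\eta$ is the weight of the unflipped configuration times that of a gas of polymers with at most $R$ sites.

Treat $\zeta=w^{1/2}$ in (2) as an independent complex variable. The polymer weights are $O(|\zeta|^2)$, uniformly in the adjoining layers, so the convergence condition holds for $|\zeta|\le1/C$. By Cauchy's estimate, dropping all clusters of order at least $p$ changes the logarithm by $O(w^pD^2)$. For large $D$ the retained clusters do not wind around the torus. They are unaffected by the cut-off $R$.

A retained cluster spans fewer than $p$ layers. It can depend on $\xi_0$ and the first $p$ layers of $\eta$, or on $\xi_{m+1}$ and the last $p$ layers, or on neither adjoining layer. Summing over $\xi_{m+1}$, with its in-plane weight and the factor $\psi$, gives

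$$
-D^{-2}\ln Q(\mathcal G_\eta\mid\xi_0)=\Phi(\eta)-mf_D+h_-(\xi_0,\eta)+h_+(\eta)+O(w^p).\tag{19}
$$

Here $\Phi(\eta)$ is the interlayer energy of $\eta$ minus the retained cluster weights within layers $2,\dots,m-1$, per column. The function $h_-$ depends only on $\xi_0$ and the first $p$ layers of $\eta$. The function $h_+$ depends only on the last $p$ layers. Both may depend on $D$.

For a word $\eta$ of $\rho+1$ layers, let $\eta^-$ and $\eta^+$ be its first and last $\rho$ layers. Subtracting (19) for $\eta^-$ from (19) for $\eta$ eliminates $h_-$:

$$
-\frac1{D^2}\ln\frac{Q(\mathcal G_\eta\mid\xi_0)}{Q(\mathcal G_{\eta^-}\mid\xi_0)}=\Phi(\eta)-\Phi(\eta^-)-f_D+h_+(\eta^+)-h_+(\eta^-)+O(w^p).\tag{20}
$$

The left-hand side is always non-negative, since $\mathcal G_\eta\subset\mathcal G_{\eta^-}$. If $\eta$ has positive probability, (18) makes it at most $Cw^p$ for a suitable $\xi_0$.

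Average (20) over the words of one period of a stacking $X$. The terms $h_+$ cancel, and the differences of $\Phi$ average to $f(X)$. Hence $f(X)\ge f_D-Cw^p$ for every periodic $X$. If all words of $X$ have positive probability, then also $f(X)\le f_D+Cw^p$, so that $X$ satisfies (4).

Finally, regard each word $\eta$ as an edge from $\eta^-$ to $\eta^+$. Translation invariance makes the word probabilities a circulation on this graph, which has $4^\rho$ vertices. Every edge of positive probability therefore lies on a simple cycle of such edges. That cycle is an admissible stacking, and the Proposition follows. ∎

*Proof of the Theorem.* Any $\rho$ consecutive layers of $[r]$, $r\le n$, contain the complete word $AB^rA$. Overlapping words of admissible stackings must therefore be of the same type $\Pi_r$. The Proposition and section 2 give (a) and (b).

Let $\Omega_r\subset\mathcal R$ be the set of parameters at which $\Pi_r$ occurs. By conditioning, each point of $\Omega_r$ has a translation invariant Gibbs state purely of that type. In this state, $\rho+1$ consecutive layers of a fixed column show a word of type $\Pi_r$ with probability $1-O(w)$. This property passes to weak limits, and a limit is a Gibbs state for the limiting parameters. By (a), the limit gives positive probability to $\Pi_r$. So $\Omega_r$ is closed.

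The closed sets $\Omega_0\cup\dots\cup\Omega_r$ and $\Omega_{r+1}\cup\dots\cup\Omega_\nu$ cover any path as in (c), and each contains one of its end points. They therefore meet on the path. By (7), they can meet only in $\Omega_r\cap\Omega_{r+1}$.

In a state with a fraction $d$ of bands $A$, the correlation conjugate to $\tilde L$ is

$$
\langle\sigma_\ell\sigma_{\ell+1}\rangle=\tfrac12-d+O(w).
$$

It is larger in $\Pi_{r+1}$ than in $\Pi_r$ by at least $1/[(r+1)(r+2)]-O(w)$. The free energy thus has two different tangents at coexistence.

By concavity, this correlation cannot increase with $\tilde L$ at fixed $\theta$ and $K$. Two coexistence points would violate this, on choosing $\Pi_r$ at the smaller $\tilde L$ and $\Pi_{r+1}$ at the larger. This completes the proof of (c). ∎

The cascade can also be crossed by heating at fixed $\lambda$ and $j$, as in [2]. Choose $\lambda$ equal to $\frac12\theta w(1-y)^2z$ at some interior temperature. The logarithmic $\theta$-derivative of this expression is at least $[8|j|-4y/(1-y)]/\theta^2$. Since $\Gamma=-2\Delta+O(w^{3/2})$, $\Gamma$ rises from below $-5\omega$ to above $5\omega$ close to that temperature. Adjusting $K$ so that $g=g_0/2$ gives a path of the kind required in (c).

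## 4. Application to BCCD

In the description of [2] a layer is half a unit cell of BCCD, so $q=\frac18$ is the fourfold phase. The intermediate phases have three signatures.

The first is a polarization. By the Gibbs property, the probability that a spin is flipped while its neighbours are not is $wu_\alpha$ times the probability that none of them is flipped. Together with (17), this shows that the mean spin has magnitude $1-2wu_\alpha+O(w^{\sqrt2})$.

The $\tau$-weights of a band sum to $2(y+y^2)$ for $A$ and to $2(1+y^3)$ for $B$, up to $O(w)$. For odd $r$, all bands $A$ of $[r]$ have the same sign of $\tau$. The layer averages $t_\ell=\langle\tau_{ij\ell}\rangle$ then have the non-zero mean

$$
\overline t=\pm\frac{w(1-y)^2(1+y)}{r+1}+O(w^{\sqrt2}).\tag{21}
$$

These phases carry a net ferroelectric moment, whereas the terms of order $w$ cancel in $[0]$ and $[\infty]$.

The second signature is the appearance of even harmonics. The phase $[1]$ keeps the period of eight layers. Its profile $s_\ell=\langle\sigma_{ij\ell}\rangle$ is $(-,+,-,+,+,+,-,-)$ up to $O(w)$, and contains the part

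$$
\frac1{\sqrt2}\sin\Big[\frac\pi2\big(\ell-\tfrac12\big)\Big]-\frac12\sin\Big[\pi\big(\ell-\tfrac12\big)\Big].
$$

Such terms are absent from both modifications described in [2]. The phases with $r\ge2$ have longer periods and so produce additional satellites.

The third signature is a staircase in the odd harmonics. Let $b_1$ and $b_3$ be the coefficients of $\cos[\frac\pi4(\ell-\frac12)]$ and $\cos[\frac{3\pi}4(\ell-\frac12)]$ in $s_\ell$. With $b_\pm=\cos\frac\pi8\pm\sin\frac\pi8$, a band $A$ contributes $(b_1,b_3)=(-b_-,-b_+)$ and a band $B$ contributes $(-b_+,b_-)$. Since $b_+/b_-=1+\sqrt2$, the phase $[r]$ has

$$
\frac{b_3}{b_1}=\frac{1+\sqrt2-r}{1+(1+\sqrt2)r}+O(w).\tag{22}
$$

The leading values for $r=0,1,2$ are $2.41$, $0.41$ and $0.07$, and the value for $[\infty]$ is $-0.41$. The ratio $2.35$ extracted in [2] from neutron data below $T_S$ is close to that of $[0]$.

If the $T_S$-anomaly is an internal transition and BCCD is near the regime treated here, the anomaly should therefore have at least two components, with a polar phase among those in between. This is a prediction of the model. We have not shown that the couplings of BCCD lie in that regime.

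## 5. Conclusions

First order transitions at a fixed wave number occur in the Gibbs states of the three-dimensional DIS model. At strong in-layer coupling, the two known modifications of the $q=\frac18$-phase are connected by the sequence

$$
[0]\to[1]\to[2]\to\cdots\to[\infty].
$$

For $\theta>2/\ln(1+\sqrt2)$, apart from the discrete values corresponding to the $y_n$, the whole sequence is determined once $|j|$ is large. It has $n+1$ transitions for $y_n<y<y_{n-1}$. At lower temperatures it contains any prescribed number of transitions for large enough $|j|$, uniformly as $T\to0$ along the region $\mathcal R$. The width of the phase $[r]$, $r\ge1$, in the variable $\Gamma\approx-4\tilde L+\text{const}$ is $(r+1)W_{r-1}$ to leading order. No mixed phase lies between consecutive members of the sequence.

These results do not conflict with the four low temperature phases of [4], because by (5) the cascade lies at values of $\lambda$ that vanish as $T\to0$.

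The constant $j_0$ has not been evaluated, so the theorem does not decide whether the intermediate phases survive at the value $j=-1$ used in [2]. We also do not claim infinitely many transitions at fixed $j$ and $\theta$. The case $J\ne J'$ and the internal transitions of the $q=\frac16$-phase are not treated.
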